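\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ff}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W_1}
\newcommand{\dH}{\mathsf d}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bh}{\boldsymbol h}
\allowdisplaybreaks

\begin{document}

\title[A Bernstein inequality for Lipschitz McKean-Vlasov models]{Nonparametric estimation for interacting particle systems: a Bernstein inequality for Lipschitz interactions in the drift and the diffusion}
\author{Claude}
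\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles in $\R^d$ whose drift and diffusion matrix both depend on the empirical measure. Della Maestra and Hoffmann proved a Bernstein inequality for this measure when the diffusion is free of interaction and, for $d\ge 2$, the drift has about $d/2$ derivatives in the measure variable. We remove both restrictions. For Lipschitz coefficients and an elliptic diffusion, Bernstein's inequality holds around the mean, in every dimension, with effective sample size $N/\log N$, and this order is optimal. The logarithm disappears under a mixed H\"older condition on the diffusion matrix, satisfied in McKean's model and whenever the diffusion is free of interaction. The inequality can then be centred at the mean-field limit if the coefficients have one Lipschitz derivative in the measure; for a general Lipschitz drift and $d\ge2$ it cannot. We deduce oracle inequalities for kernel estimators of the density and the drift, and show that for $d\ge 3$ the minimax rate over Lipschitz drifts saturates at $N^{-1/d}$.
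\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
The data are the trajectories, over a fixed interval $[0,T]$, of $N$ particles in $\R^d$ solving
\begin{equation}\label{eq:sys}
dX^i_t=b(t,X^i_t,\mu^N_t)\,dt+\sigma(t,X^i_t,\mu^N_t)\,dB^i_t,\qquad \LL(X_0^1,\dots,X_0^N)=\mu_0^{\otimes N}.
\end{equation}
Here $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$ and the $B^i$ are independent Brownian motions. We put $a=\sigma\sigma^\top$. The mean of $\mu_t^N$ is the law $p_t=p_t^N$ of one particle. Its limit as $N\to\infty$ is the law $\mu_t$ of the McKean-Vlasov process
\begin{equation}\label{eq:mv}
d\xi_t=b(t,\xi_t,\mu_t)\,dt+\sigma(t,\xi_t,\mu_t)\,dB_t,\qquad \LL(\xi_t)=\mu_t.
\end{equation}

Kernel estimators of $\mu_t(x)$ and $b(t,x,\mu_t)$ integrate $\mu^N_t$ against approximations of a Dirac mass. Their analysis calls for deviation bounds that require no smoothness of the test function. Della Maestra and Hoffmann \cite[Theorem 18]{DH} obtained such a bound: for a probability $\rho$ on $[0,T]$, $\nu=\mu_t(dy)\rho(dt)$, a bounded $\phi$ and $x\ge0$,
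\begin{equation}\label{eq:DH}
\PP\Big(\int\phi(t,y)(\mu^N_t-\mu_t)(dy)\rho(dt)\ge x\Big)\le\kappa_1\exp\Big(-\frac{\kappa_2Nx^2}{|\phi|^2_{L^2(\nu)}+|\phi|_\infty x}\Big).
\end{equation}
They assume that $\sigma$ does not depend on the measure and that $b$ is Lipschitz. For $d\ge2$ they also need $b$ to be linear in the measure, or to have $k\ge\max(2,d/2)$ linear derivatives, the last of a product form. We determine what becomes of \eqref{eq:DH} for arbitrary Lipschitz coefficients.

\subsection{Motivation}
The proof in \cite{DH} follows Lacker \cite{La18} and compares \eqref{eq:sys} with independent copies of \eqref{eq:mv} by Girsanov's theorem. Inequality \eqref{eq:DH} was extended to Euler schemes by Hoffmann and Liu \cite{HL} and to the FitzHugh-Nagumo model by Fonte Sanchez and Hoffmann \cite{FH}. Belomestny, Podolskij and Zhou \cite{BPZ} use the same change of measure to estimate interaction functions. In all these works the diffusion is free of interaction. Otherwise the two laws on path space are in general singular. This obstruction is pointed out in \cite{DH,HL}, and again by Amorino, Pina and Podolskij \cite{APP}, who turn to Wasserstein estimates for this reason.

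Related results do not fill the gap. The concentration bounds of Bolley, Guillin and Villani \cite{BGV} and of Delarue, Lacker and Ramanan \cite{DLR} concern Lipschitz observables. Grass, Guillin and Poquet \cite{GGP} and Jiang and Mo \cite{JM} treat non-constant diffusions in relative entropy, which does not yield exponential tails. The R\'enyi bounds of Zhang \cite{Zh} are for stationary laws. We know of no earlier inequality of the type \eqref{eq:DH} with interaction in the diffusion, nor for a general Lipschitz drift when $d\ge2$.

\subsection{Results and organisation of the paper}
Section \ref{sec:model} contains the assumptions and the estimators. Section \ref{sec:oracle} extends the oracle inequalities of \cite{DH} to all Lipschitz models, with one additional bias term. Section \ref{sec:minimax} shows that such a term is unavoidable: over Lipschitz drifts in dimension $d\ge3$, no estimator converges faster than $N^{-1/d}$.

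Our main results are in Section \ref{sec:conc}. They hold in every dimension and allow interaction in the diffusion.
\begin{itemize}
\item Around the mean $p_t$, inequality \eqref{eq:DH} holds for all Lipschitz coefficients with $N/\log N$ in place of $N$. It holds with $N$ under a mixed H\"older condition on $a$, of any positive order (Theorem \ref{thm:main}).
\item Under that condition, \eqref{eq:DH} holds as written, around $\mu_t$, as soon as the coefficients have one Lipschitz derivative in the measure. This covers McKean's model with Lipschitz kernels. The theorem of \cite{DH} is a special case of our Theorem \ref{thm:limit}.
\item The statement one would hope for, namely \eqref{eq:DH} for all Lipschitz coefficients, is false for two separate reasons. The loss of $\log N$ does occur, and centring at $\mu_t$ can fail for every $d\ge2$ (Theorem \ref{thm:sharp}).
\end{itemize}

The proof rests on an inequality for a single particle. For a change of probability $\QQ$, we bound the squared Hellinger distance between $\E_\QQ\mu^N_t$ and $\E_\PP\mu^N_t$ by a multiple of $(1+\Ent(\QQ|\PP))/N$. This follows from a stability estimate for an It\^o process whose diffusion coefficient is randomly perturbed (Proposition \ref{prop:stab}). A direct coupling loses the same amount at each dyadic scale before time $t$. We make these losses summable by predicting the perturbation slightly in advance, and absorbing its effect in a Cameron-Martin shift of the \emph{earlier} noise.

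Several ingredients are borrowed. Deducing concentration from an entropy inequality by conditioning is Marton's method \cite{Ma}, used for diffusions in \cite{DGW}. Our reference dynamics is a version of Lacker's independent projection \cite{La23}. Lemma \ref{lem:coupling} adapts a coupling of Wang \cite{Wa}. Switching between two dynamics at an intermediate time is the idea behind the bi-coupling of Ren and Wang \cite{RW}. Splitting off an additive noise comes from \cite{PW}, and freezing a coefficient on a short window from \cite{FP}.

The statistical results are proved in Section \ref{sec:proofs}, and two auxiliary lemmas in Section \ref{sec:app}.

\section{Model assumptions and construction of estimators}\label{sec:model}

\subsection{The particle system and its limit}
\subsubsection*{Notation}
We write $|\cdot|$ for Euclidean and Hilbert-Schmidt norms, and $\langle\phi,\mu\rangle=\int\phi\,d\mu$. The set $\mathcal P_1$ of probabilities with a first moment carries the Wasserstein distance $\WW$. The total mass of $|\mu-\nu|$ is $\|\mu-\nu\|_{TV}$. We denote by $\Ent$ the relative entropy and by $\dH$ the Hellinger distance, $\dH^2(p,q)=\int(\sqrt{dp}-\sqrt{dq})^2$. Recall that $\dH^2(p,q)\le\min(\Ent(q|p),\|p-q\|_{TV})$. Both $\dH^2$ and $\Ent$ are jointly convex, weakly lower semicontinuous, and decreased by Markov kernels. The \emph{entropy inequality} is $\langle\phi,q\rangle\le\Ent(q|p)+\log\langle e^\phi,p\rangle$.

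\subsubsection*{Constants}
The positive constants $c,C,\kappa_i$, and those implied by $\lesssim$, depend only on $T$, $d$ and the numbers $L,\alpha,\gamma$ below. In statistical statements they may also depend on the point of estimation, the kernels, the smoothness index and the tuning parameters. They never depend on $N$.

\subsubsection*{Assumptions} Fix $L\ge1$.

\begin{assumption}\label{A1}
We have $\int\exp(|x|^2/L)\mu_0(dx)\le L$.
\end{assumption}

\begin{assumption}\label{A2}
The coefficients are measurable, $|b(t,0,\delta_0)|\le L$, $L^{-1}\Id\le a\le L\,\Id$, and
$$|b(t,x,\mu)-b(t,x',\nu)|+|a(t,x,\mu)-a(t,x',\nu)|\le L\big(|x-x'|+\WW(\mu,\nu)\big).$$
\end{assumption}

These two assumptions are in force throughout. Since $a^{1/2}$ is Lipschitz, \eqref{eq:sys} and \eqref{eq:mv} have unique laws, which depend on $\sigma$ only through $a$. The next assumption is optional.

\begin{assumption}\label{A3}
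For some $\alpha\in(0,1]$,
\begin{multline*}
|a(t,x,\mu)-a(t,x',\mu)-a(t,x,\nu)+a(t,x',\nu)|\\ \le L|x-x'|^\alpha\big(\WW(\mu,\nu)+\|\mu-\nu\|_{TV}\big).
\end{multline*}
\end{assumption}

\begin{rk}\label{rk:ex}
{\bf 1)} With $\alpha=0$ this would follow from Assumption \ref{A2}, up to the value of $L$. {\bf 2)} It is trivial if $a$ does not depend on $\mu$, or does not depend on $x$. {\bf 3)} If $\Psi$ is $\mathcal C^2$ near a convex compact set, the mean value formula gives, on that set,
\begin{multline}\label{eq:second}
|\Psi(z_1)-\Psi(z_2)-\Psi(z_3)+\Psi(z_4)|\\ \le C_\Psi\big(|z_1-z_2-z_3+z_4|+(|z_1-z_3|+|z_2-z_4|)\,|z_1-z_2|\big).
\end{multline}
So Assumption \ref{A3} holds with $\alpha=1$ for $a=\Psi(\int\widetilde\sigma(t,x,y)\mu(dy))$ with $\widetilde\sigma$ bounded and Lipschitz in $(x,y)$. This includes McKean's model $\sigma=\int\widetilde\sigma(t,x,y)\mu(dy)$.
\end{rk}

Our bounds involve the quantities
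$$n=\begin{cases}N&\text{under Assumption \ref{A3}},\\ N/\log(eN)&\text{otherwise},\end{cases}\qquad
\ell_N=\begin{cases}1&\text{if $a$ is free of $\mu$},\\ \log(eN)&\text{otherwise},\end{cases}$$
and, writing $\mathsf e_N(m)$ for the empirical measure of $N$ independent draws from $m$,
$$\Delta_N=\frac1N+\sup_{t,x}\sum_{F\in\{b,a\}}\big|\E F(t,x,\mathsf e_N(\mu_t))-F(t,x,\mu_t)\big|.$$

\begin{lem}\label{lem:bias}
{\rm(i)} Up to a constant, $\Delta_N$ is at most $N^{-1/2}$ if $d=1$, $N^{-1/2}\log(eN)$ if $d=2$, and $N^{-1/d}$ if $d\ge3$.

{\rm(ii)} Suppose that each of the maps $F=b(t,x,\cdot)$ and $F=a(t,x,\cdot)$ satisfies
$$F(\nu)-F(\mu)=\int_0^1\langle\delta_\mu F(\cdot,(1-\vartheta)\mu+\vartheta\nu),\nu-\mu\rangle\,d\vartheta,$$
where $\delta_\mu F(y,\mu)$ grows at most linearly in $y$ and $|\delta_\mu F(y,\mu)-\delta_\mu F(y,\nu)|\le L\,\WW(\mu,\nu)^\gamma$ for some $\gamma\in(0,1]$. Then $\Delta_N\lesssim N^{-\gamma}$ in every dimension.
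\end{lem}

The proof is in Section \ref{sec:app}. Condition (ii) holds with $\gamma=1$ for coefficients that are linear in the measure, and for the matrices $a$ of Remark \ref{rk:ex}, 3).

\subsection{Kernel estimators}
We use the estimators of \cite{DH}. Fix $(t_0,x_0)\in(0,T)\times\R^d$ and let $\tau_0=\frac12\min(t_0,T-t_0,1)$. Let $H:\R\to\R$ be bounded and $K:\R^d\to\R$ Lipschitz, both supported in the unit ball and with integral one. Put $H_h=h^{-1}H(\cdot/h)$ and $K_h=h^{-d}K(\cdot/h)$. For $h>0$ and $\bh=(h_1,h_2)$, let
$$\widehat\mu_h=\langle K_h(x_0-\cdot),\mu^N_{t_0}\rangle,\qquad
\widehat\pi_{\bh}=\frac1N\sum_{i=1}^N\int_0^TH_{h_1}(t_0-t)K_{h_2}(x_0-X^i_t)\,dX^i_t.$$
They estimate $\mu_{t_0}(x_0)$ and $\pi(t_0,x_0)$, where $\pi(t,x)=b(t,x,\mu_t)\mu_t(x)$.

\section{Nonparametric oracle estimation}\label{sec:oracle}
Set $\vol(h)=h^d$ and $\vol(\bh)=h_1h_2^d$. Take totally ordered nonempty grids $\mathcal H_1\subset(0,1]$ and $\mathcal H_2\subset(0,\tau_0]\times(0,1]$. Each has at most $N$ elements, all satisfying $n\,\vol(h)\ge\log N$. For either family $\widehat\theta_h\in\{\widehat\mu_h,\widehat\pi_h\}$, the Goldenshluger-Lepski rule \cite{GL} selects a minimiser $\widehat h$ of $\mathsf A_h+\mathsf V_h$, where
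$$\mathsf V_h=\frac{\varpi\log N}{n\,\vol(h)},\qquad
\mathsf A_h=\max_{h'\preceq h}\big\{|\widehat\theta_h-\widehat\theta_{h'}|^2-\mathsf V_h-\mathsf V_{h'}\big\}_+.$$
This defines $\widehat\mu_{\rm GL}$ and $\widehat\pi_{\rm GL}$, and we set $\widehat b_{\rm GL}=\widehat\pi_{\rm GL}/\max(\widehat\mu_{\rm GL},\varpi')$.

Let $\theta$ be the target, $\mu_{t_0}(x_0)$ or $\pi(t_0,x_0)$. Let $\theta_h$ be the corresponding smoothed value, $(K_h\star\mu_{t_0})(x_0)$ or $((H_{h_1}\otimes K_{h_2})\star\pi)(t_0,x_0)$. Put
$$\mathcal B_h=\max_{h'\preceq h}|\theta_{h'}-\theta|,\qquad \mathcal R_j=\min_{h\in\mathcal H_j}(\mathcal B_h^2+\mathsf V_h),\quad j=1,2.$$

\begin{thm}\label{thm:oracle}
Under Assumptions \ref{A1} and \ref{A2}, there are $\kappa_3,\kappa_4>0$ such that, for $\varpi\ge\kappa_3$, $0<\varpi'\le\kappa_4$ and large $N$,
\begin{align*}
\E|\widehat\mu_{\rm GL}-\mu_{t_0}(x_0)|^2&\lesssim\mathcal R_1+\ell_N^2\Delta_N^2,\\
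\E|\widehat b_{\rm GL}-b(t_0,x_0,\mu_{t_0})|^2&\lesssim\mathcal R_1+\mathcal R_2+\ell_N^2\Delta_N^2.
\end{align*}
\end{thm}

Two comments: {\bf 1)} Under the assumptions of \cite{DH} we have $n=N$ and $\ell_N^2\Delta_N^2\lesssim N^{-1}$, so we recover the bounds of their Theorems 7 and 9. {\bf 2)} For $d\le2$ the last term is negligible against every nonparametric rate.

\section{Adaptive minimax estimation}\label{sec:minimax}
For $\beta>0$, let $\mathcal S^\beta$ be the class of models $(b,a,\mu_0)$ satisfying Assumptions \ref{A1} and \ref{A2} for which $\mu_{t_0}$ has $\beta$-H\"older norm at most $L$ on $\{|x-x_0|\le1\}$. Let $\mathcal D^\beta\subset\mathcal S^\beta$ consist of those for which $\mu_t(x)$ and $b(t,x,\mu_t)$, as functions of $(t,x)$, have $\beta$-H\"older norm at most $L$ on $\{|t-t_0|\le\tau_0,\ |x-x_0|\le1\}$.

\begin{thm}\label{thm:minimax}
{\rm(i)} Suppose that the moments of $H$ and $K$ of degrees $1,\dots,k$ vanish, and let $\beta\le k+1$. Take all the admissible bandwidths $2^{-j}$ and $(\tau_02^{-j},2^{-j})$, $j\ge0$, in their natural order. Then, on $\mathcal S^\beta$ and $\mathcal D^\beta$ respectively,
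\begin{align*}
\big(\E|\widehat\mu_{\rm GL}-\mu_{t_0}(x_0)|^2\big)^{1/2}&\lesssim(n^{-1}\log N)^{\beta/(2\beta+d)}+\ell_N\Delta_N,\\
\big(\E|\widehat b_{\rm GL}-b(t_0,x_0,\mu_{t_0})|^2\big)^{1/2}&\lesssim(n^{-1}\log N)^{\beta/(2\beta+d+1)}+\ell_N\Delta_N.
\end{align*}

{\rm(ii)} Let $d\ge3$, $\beta>0$, and let $L$ and $N$ be large enough. For $\theta=\mu_{t_0}(x_0)$ and for $\theta=b(t_0,x_0,\mu_{t_0})$,
$$\inf_{\widehat\theta}\ \sup\E|\widehat\theta-\theta|\ge cN^{-1/d}.$$
The infimum is over all functions of the $N$ trajectories, and the supremum over the models of $\mathcal D^\beta$ with $a=\Id$.
\end{thm}

Two comments: {\bf 1)} Let $d\ge3$ and restrict to diffusions free of interaction. The minimax rate is then exactly $N^{-1/d}$ for the density when $\beta>d/(d-2)$, and for the drift when $\beta>(d+1)/(d-2)$. It is attained adaptively, without logarithmic loss. So the rates of \cite[Theorems 14 and 15]{DH} do not extend to all Lipschitz drifts. {\bf 2)} When the diffusion interacts, we do not claim that the logarithms carried by $\ell_N$ and $n$ are necessary for these estimation problems.

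\section{Probabilistic tools: a concentration inequality}\label{sec:conc}

\subsection{A Bernstein inequality}
Let $\rho$ be a probability on $[0,T]$ and $\phi:[0,T]\times\R^d\to\R$ bounded and measurable. For a flow $\lambda=(\lambda_t)$ of probabilities on $\R^d$, set
$$S_\lambda(\phi)=\int\langle\phi(t,\cdot),\mu^N_t-\lambda_t\rangle\rho(dt),\qquad
\mathsf v_\lambda(\phi)=\int\langle\phi(t,\cdot)^2,\lambda_t\rangle\rho(dt).$$

\begin{thm}\label{thm:main}
Under Assumptions \ref{A1} and \ref{A2}, for all $d,N\ge1$, all $\rho,\phi$ and all $x>0$,
\begin{equation}\label{eq:main}
\PP\big(S_p(\phi)\ge x\big)\le\kappa_1\exp\Big(-\frac{\kappa_2\,n\,x^2}{\mathsf v_p(\phi)+|\phi|_\infty x}\Big),
\end{equation}
where $p_t=\E\mu^N_t$. Here $n=N/\log(eN)$ in general, and $n=N$ under Assumption \ref{A3}.
\end{thm}

\begin{thm}\label{thm:limit}
In the same setting,
$$\PP\big(S_\mu(\phi)\ge x\big)\le\kappa_1\exp\Big(n\ell_N\Delta_N^2-\frac{\kappa_2\,n\,x^2}{\mathsf v_\mu(\phi)+|\phi|_\infty x}\Big).$$
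In particular, \eqref{eq:DH} holds in each of the following cases:
\begin{enumerate}
\item[(a)] Assumption \ref{A3} holds, as does the condition of Lemma \ref{lem:bias}(ii) with $\gamma>1/2$;
\item[(b)] $a$ is free of $\mu$, and either $d=1$ or that condition holds with $\gamma=1/2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
{\rm(i)} There is a model in dimension one, satisfying Assumptions \ref{A1} and \ref{A2}, in which \eqref{eq:main} can hold for a sequence $n=n_N$ and fixed $\kappa_1,\kappa_2$ only if $n=O(N/\log N)$.

{\rm(ii)} For each $d\ge2$ there is a model with $a=\Id$, satisfying Assumptions \ref{A1} and \ref{A2}, in which \eqref{eq:DH} fails for large $N$, whatever $\kappa_1,\kappa_2$.
\end{thm}

A few comments: {\bf 1)} Each of the three alternatives in \cite[Assumption 4]{DH} falls under (a) or (b). {\bf 2)} Part (i) of Theorem \ref{thm:sharp} shows that $\alpha=0$ cannot be allowed in Assumption \ref{A3}. {\bf 3)} Under Assumption \ref{A3}, inequality \eqref{eq:DH} holds if and only if $\sup_t\dH(p_t,\mu_t)=O(N^{-1/2})$. Sufficiency follows from \eqref{eq:flow} below. For necessity, take $\rho=\delta_t$ and $\phi=d(p_t-\mu_t)/d(p_t+\mu_t)$. Then $D=\langle\phi,p_t-\mu_t\rangle$ dominates both $\dH^2(p_t,\mu_t)$ and $\langle\phi^2,\mu_t\rangle$, and integrating \eqref{eq:DH} gives $D=O(\sqrt{D/N}+1/N)$. {\bf 4)} We make no attempt to optimise $\kappa_1,\kappa_2$.

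\subsection{Preparation for the proofs}
Let $\varkappa=(2L)^{-1/2}$ and $\Phi(a)=(a-\varkappa^2\Id)^{1/2}$. This map is smooth near the convex compact set $\{L^{-1}\Id\le a\le L\,\Id\}$. For $\bx\in(\R^d)^N$, write $b^i(t,\bx)=b(t,x_i,N^{-1}\sum_j\delta_{x_j})$, and define $a^i$ likewise. Without changing its law, we realise \eqref{eq:sys} as the strong solution of
$$dX^i_t=b^i(t,X_t)\,dt+\Phi(a^i(t,X_t))\,dB^i_t+\varkappa\,d\widetilde B^i_t,$$
with $2N$ independent Brownian motions. The filtration $(\Ff_t)$ is the usual augmentation of the one generated by these and by $X_0$. We represent \eqref{eq:mv} in the same split form.

For $m\in\mathcal P_1$, define
$$b_N(t,x,m)=\int b\Big(t,x,\frac1N\Big(\delta_x+\sum_{j=2}^N\delta_{y_j}\Big)\Big)m^{\otimes(N-1)}(d\by),$$
and $a_N$ likewise. Coupling the samples optimally shows that $(b_N,a_N)$ is Lipschitz with constant $2L$, and it satisfies the other bounds of Assumption \ref{A2}. Let $(m_t)$ be the flow of the McKean-Vlasov equation with these coefficients and $m_0=\mu_0$. It depends on $N$. Put $\bar b(t,x)=b_N(t,x,m_t)$, $\bar a(t,x)=a_N(t,x,m_t)$ and $\bar\sigma=\Phi(\bar a)$. The \emph{reference equation} is
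\begin{equation}\label{eq:ref}
dY_s=\bar b(s,Y_s)\,ds+\bar\sigma(s,Y_s)\,dW_s+\varkappa\,d\widetilde W_s.
\end{equation}
Its transition kernels are denoted by $\Pi_{r,s}$, so that $m_s=m_r\Pi_{r,s}$. As the diffusion is bounded, Gr\"onwall's lemma gives the standard estimates (compare \cite[Lemma 20]{DH})
\begin{equation}\label{eq:std}
\sup_t\int e^{c|x|^2}(m_t+\mu_t)(dx)\le C,\qquad \sup_x\mathrm{Var}\big(\Pi_{r,s}(x,\cdot)\big)\le C(s-r).
\end{equation}
The second also holds for the transition kernels of \eqref{eq:mv}.

The discrepancies between the particles and the reference equation are
$$f^i(t,\bx)=b^i(t,\bx)-\bar b(t,x_i),\qquad g^i(t,\bx)=\Phi(a^i(t,\bx))-\bar\sigma(t,x_i).$$
For the norm $\|\bx\|^2=N^{-1}\sum_i|x_i|^2$, the maps $f=(f^i)$ and $g=(g^i)$ are $C$-Lipschitz in $\bx$.

Call a probability $\QQ$ on $\Ff_T$ \emph{admissible} if $d\QQ/d\PP$ is bounded away from $0$ and $\infty$. Our theorems follow from the next two propositions, proved in Sections \ref{sec:stab} and \ref{sec:central}.

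\begin{prop}\label{prop:central}
For every admissible $\QQ$ and every $t\in[0,T]$,
$$\dH^2\big(\E_\QQ\mu^N_t,m_t\big)\le C\,\frac{1+\Ent(\QQ|\PP)}{n},\qquad
\E_\QQ\|f(t,X_t)\|^2\le C\,\frac{1+\Ent(\QQ|\PP)}{N}.$$
\end{prop}

\begin{prop}\label{prop:stab}
On any filtered space with a Brownian motion $(W,\widetilde W)$, let
$$d\xi_s=(\bar b(s,\xi_s)+v_s)\,ds+(\bar\sigma(s,\xi_s)+\varsigma_s)\,dW_s+\varkappa\,d\widetilde W_s,$$
with $v,\varsigma$ progressive and $\xi_0$ square integrable. Let $\epsilon>0$, $\Lambda\ge1$ and $\theta\in(0,1]$, and suppose that for all $r<s$,
$$\E\int_0^T|v_s|^2ds\le\epsilon^2,\qquad\E|\varsigma_s|^2\le\epsilon^2,\qquad
\E\big|\varsigma_s-\E[\varsigma_s|\Ff_r]\big|^2\le\Lambda\epsilon^2(s-r)^\theta.$$
Then $\dH^2\big(\LL(\xi_t),\LL(\xi_0)\Pi_{0,t}\big)\le C_\theta\,\epsilon^2\log(e\Lambda)$ for all $t\le T$.
\end{prop}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:limit}}
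\noindent{\it Step 1.} For probabilities $\lambda,q$, write $dq-d\lambda=2\sqrt{d\lambda}(\sqrt{dq}-\sqrt{d\lambda})+(\sqrt{dq}-\sqrt{d\lambda})^2$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:hell}
\langle\phi,q-\lambda\rangle\le2\langle\phi^2,\lambda\rangle^{1/2}\,\dH(q,\lambda)+|\phi|_\infty\dH^2(q,\lambda).
\end{equation}
Let $\lambda$ be a flow with $\sup_t\dH^2(\lambda_t,m_t)\le C\varepsilon_0^2$. Suppose that $A=\{S_\lambda(\phi)\ge x\}$ has positive probability. For $\vartheta\in(0,1)$, the measure
\begin{equation}\label{eq:tilt}
\QQ=(1-\vartheta)\PP(\cdot\,|A)+\vartheta\PP
\end{equation}
is admissible, and $\Ent(\QQ|\PP)\le-\log\PP(A)$ by convexity. By Proposition \ref{prop:central},
$$\dH^2(\E_\QQ\mu^N_t,\lambda_t)\le CR^2,\qquad R^2=\frac{1-\log\PP(A)}n+\varepsilon_0^2.$$
Integrate \eqref{eq:hell} against $\rho$ and let $\vartheta\to0$. This yields
$$x\le\E[S_\lambda(\phi)|A]\le C\big(\mathsf v_\lambda(\phi)^{1/2}R+|\phi|_\infty R^2\big).$$
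One of the two terms is at least $x/2$, so $R^2\ge\kappa_2x^2/(\mathsf v_\lambda(\phi)+|\phi|_\infty x)$. That is,
\begin{equation}\label{eq:flow}
\PP(S_\lambda(\phi)\ge x)\le\exp\Big(1+n\varepsilon_0^2-\frac{\kappa_2nx^2}{\mathsf v_\lambda(\phi)+|\phi|_\infty x}\Big).
\end{equation}
For $\lambda=m$ we may take $\varepsilon_0=0$. For $\lambda=p$, Proposition \ref{prop:central} with $\QQ=\PP$ allows $\varepsilon_0^2=1/n$. This proves Theorem \ref{thm:main}.

\smallskip
\noindent{\it Step 2.} Replacing the atom $\delta_x$ in $b_N$ by one more draw from $\mu_t$ gives $|b_N(t,x,\mu_t)-b(t,x,\mu_t)|\le C\Delta_N(1+|x|)$, and likewise for $a$. Let $\xi$ solve \eqref{eq:mv}, and let $Y$ solve \eqref{eq:ref} with the same initial value and noises. Since $\WW(m_t,\mu_t)^2\le\E|\xi_t-Y_t|^2$, Gr\"onwall's lemma gives $\E|\xi_t-Y_t|^2\le C\Delta_N^2$. Therefore
\begin{equation}\label{eq:coef}
|\bar b(t,x)-b(t,x,\mu_t)|+|\bar a(t,x)-a(t,x,\mu_t)|\le C\Delta_N(1+|x|).
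\end{equation}
Apply Proposition \ref{prop:stab} to $\xi$, with $\epsilon=C\Delta_N$ and $\varsigma_s=\Phi(a(s,\xi_s,\mu_s))-\bar\sigma(s,\xi_s)$. This is a Lipschitz function of $\xi_s$, so its variance given $\Ff_r$ is at most $C(s-r)$. As $\Delta_N\ge1/N$, we can take $\theta=1$ and $\Lambda=N^2$. If $a$ is free of $\mu$, then $\varsigma=0$ and $\Lambda=1$ is allowed. In both cases $\dH^2(\mu_t,m_t)\le C\ell_N\Delta_N^2$. Theorem \ref{thm:limit} follows from \eqref{eq:flow} and Lemma \ref{lem:bias}. \qed

\subsection{Proof of Proposition \ref{prop:stab}}\label{sec:stab}
\subsubsection*{Preparation}

\begin{lem}\label{lem:coupling}
Let $r\le r'<t$. Let $\xi$ solve the equation of Proposition \ref{prop:stab} on $[r,r']$ with $v=0$. Let $\xi_r$ and $\eta$ be square integrable and $\Ff_r$-measurable. Then, for any probability $\lambda$,
$$\Ent\big(\LL(\xi_{r'})\Pi_{r',t}\,\big|\,\lambda\Pi_{r,t}\big)\le\Ent(\LL(\eta)|\lambda)+C\Big(\frac{\E|\xi_r-\eta|^2}{t-r}+\int_r^{r'}\frac{\E|\varsigma_s|^2}{t-s}\,ds\Big).$$
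The same holds, with the same $C$, on $(\R^d)^N$ for $N$ independent copies of \eqref{eq:ref}.
\end{lem}

\begin{proof}
Extend $\xi$ to $[r',t]$ with $\varsigma=0$, so that $\LL(\xi_t)=\LL(\xi_{r'})\Pi_{r',t}$. On $[r,t)$, let $Y$ start from $\eta$ and solve \eqref{eq:ref} with the additional drift $(\xi_s-Y_s)/(t-s)$. By It\^o's formula, $D(s)=\E|\xi_s-Y_s|^2$ satisfies $D'\le-2D/(t-s)+CD+2\E|\varsigma_s|^2$. Hence
$$\frac d{ds}\Big(\frac{e^{-Cs}D(s)}{t-s}\Big)+\frac{e^{-Cs}D(s)}{(t-s)^2}\le\frac{2\,\E|\varsigma_s|^2}{t-s}.$$
So $D(s)\to0$ as $s\uparrow t$, and $\int_r^tD(s)(t-s)^{-2}ds$ is at most a constant times the bracket in the statement.

Adding an adapted drift $k$ to a Brownian motion produces a law of entropy at most $\frac12\E\int|k_s|^2ds$ relative to Wiener measure \cite[Proposition 1]{Le}. Apply this, given $\eta$, to the drift $(\xi_s-Y_s)/(\varkappa(t-s))$ added to $\widetilde W$. With the chain rule for entropy, we get for $s<t$
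$$\Ent(\LL(Y_s)|\lambda\Pi_{r,s})\le\Ent(\LL(\eta)|\lambda)+\frac1{2\varkappa^2}\int_r^t\frac{D(u)}{(t-u)^2}\,du.$$
Let $s\uparrow t$ and use lower semicontinuity. Only $\varkappa$ and the Lipschitz constants of $\bar b,\bar\sigma$ were used, and these are unchanged for $N$ copies.
\end{proof}

Taking $r'=r$ and $\lambda=\LL(\eta)$, we obtain for any pair of square integrable variables
\begin{equation}\label{eq:harnack}
\dH^2\big(\LL(\xi)\Pi_{r,t},\LL(\eta)\Pi_{r,t}\big)\le C\,\E|\xi-\eta|^2/(t-r).
\end{equation}

The next lemma is the source of the gain over Lemma \ref{lem:coupling}.

\begin{lem}\label{lem:shift}
Let $0<\tau\le\tau'$, and set $s_2=t-\tau$, $s_1=t-2\tau$ and $r=s_1-\tau'\ge0$. Let $Y$ solve \eqref{eq:ref} from a point $y$ at time $r$. Let $\Gamma$ be a deterministic square integrable matrix function, and put
$$F=\int_r^{s_1}\Gamma_s\,dW_s,\qquad G=\int_{s_1}^{s_2}\Gamma_s\,dW_s.$$
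Then
$$\dH^2\big(\LL(Y_{s_2}+F+G)\Pi_{s_2,t},\ \LL(Y_{s_2}+F)\Pi_{s_2,t}\big)\le C\Big(\frac{\tau'}\tau+\frac1{\tau'}\Big)\int_{s_1}^{s_2}|\Gamma_s|^2ds.$$
\end{lem}

\begin{proof}
For $z\in\R^d$, let $Y^z$ solve the same equation as $Y$, with the additional drift $z/\tau'$ on $[r,s_1]$. Choose $Y^z_{s_1}$ continuous in $z$. Write $Y^z_{s_2}=\varphi(Y^z_{s_1})$, where $\varphi$ is the continuous stochastic flow of \eqref{eq:ref} over $[s_1,s_2]$. The pair $(\varphi,G)$ depends only on the Brownian increments over $[s_1,s_2]$. It is thus independent of $((Y^z_{s_1})_z,F)$.

For fixed $z$, the pair $(Y^z_{s_1},F)$ is obtained from $(Y^0_{s_1},F)$ by adding the drift $z/(\varkappa\tau')$ to $\widetilde W$ on $[r,s_1]$. The relative entropy of their laws is at most $|z|^2/(2\varkappa^2\tau')$. Conditioning on $(\varphi,G)$ and taking $z=G$, we find
\begin{equation}\label{eq:CM}
\dH^2\big(\LL(Y^G_{s_2}+F),\LL(Y_{s_2}+F)\big)\le\frac{\varrho^2}{2\varkappa^2\tau'},\qquad\varrho^2=\E|G|^2=\int_{s_1}^{s_2}|\Gamma_s|^2ds.
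\end{equation}

Now let $R(z)=Y^z_{s_2}-Y_{s_2}-z$, so that $R(0)=0$. For every $q\ge2$, Gr\"onwall's lemma gives $\|Y^z_s-Y^{z'}_s\|_{L^q}\le C_q|z-z'|$. Moreover
$$R(z)-R(z')=\int_r^{s_2}\big(\bar b(s,Y^z_s)-\bar b(s,Y^{z'}_s)\big)ds+\int_r^{s_2}\big(\bar\sigma(s,Y^z_s)-\bar\sigma(s,Y^{z'}_s)\big)dW_s.$$
Since $s_2-r\le2\tau'$, we get $\|R(z)-R(z')\|_{L^q}\le C_q\sqrt{\tau'}|z-z'|$. Take $q>\max(d,4)$. Kolmogorov's criterion, rescaled to the unit ball, yields $\|\sup_{|z|\le u}|R(z)|\|_{L^4}\le Cu\sqrt{\tau'}$ for all $u>0$. As $G$ is Gaussian,
$$\E|R(G)|^2\le\sum_{k\ge1}\Big\|\sup_{|z|\le k\varrho}|R(z)|\Big\|_{L^4}^2\,\PP\big(|G|\ge(k-1)\varrho\big)^{1/2}\le C\tau'\varrho^2.$$
The variables $Y^G_{s_2}+F$ and $Y_{s_2}+F+G$ differ by $R(G)$. We conclude by \eqref{eq:harnack}, \eqref{eq:CM} and the triangle inequality.
\end{proof}

\subsubsection*{Completion of the proof}
\noindent{\it Step 1: reduction to $v=0$.} Call $\QQ$ the underlying probability. Let $Z$ be the stochastic exponential of $-\varkappa^{-1}\int v^\top d\widetilde W$, and $\zeta=\inf\{s:|\log Z_s|\ge1\}$. The inequalities of Doob and Markov give $\QQ(\zeta\le T)\le C\epsilon^2$. The probability $\QQ'=Z_{\zeta\wedge T}\,\QQ$ agrees with $\QQ$ on $\Ff_0$ and has density at most $e$. Also $\dH^2(\QQ,\QQ')\le\Ent(\QQ|\QQ')\le C\epsilon^2$.

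Put $\widetilde W'=\widetilde W+\varkappa^{-1}\int_0^{\cdot\wedge\zeta}v_sds$. Then $(W,\widetilde W')$ is a $\QQ'$-Brownian motion. With the same process $\varsigma$, let
$$d\xi'_s=\bar b(s,\xi'_s)\,ds+(\bar\sigma(s,\xi'_s)+\varsigma_s)\,dW_s+\varkappa\,d\widetilde W'_s,\qquad\xi'_0=\xi_0.$$
By pathwise uniqueness $\xi'=\xi$ up to time $\zeta$. Hence $\dH^2(\LL_\QQ(\xi_t),\LL_{\QQ'}(\xi'_t))\le C\epsilon^2$. The hypotheses on $\varsigma$ hold under $\QQ'$ with $e\epsilon^2$ for $\epsilon^2$, because conditional expectation is the best $L^2$ predictor. So we may assume $v=0$.

\smallskip
\noindent{\it Step 2: one dyadic scale.} Fix $t>0$ and set $\nu_s=\LL(\xi_s)\Pi_{s,t}$. Take $\tau,\tau',r,s_1,s_2$ as in Lemma \ref{lem:shift}, and let $\Gamma_s=\E[\varsigma_s|\Ff_r]$. Let $Y$ solve \eqref{eq:ref} from $\xi_r$ at time $r$. For $k=1,2$, let $\xi^k$ follow $\xi$ until $s_k$ and \eqref{eq:ref} afterwards. Then $\nu_{s_k}=\LL(\xi^k_{s_2})\Pi_{s_2,t}$.

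Gr\"onwall's lemma gives $\E|\xi^k_s-Y_s|^2\le C\epsilon^2\tau'$ on $[r,s_2]$. Inserting this in the equation for $\xi^k-Y$, we obtain
$$\E\Big|\xi^k_{s_2}-Y_{s_2}-\int_r^{s_k}\Gamma_s\,dW_s\Big|^2\le C\epsilon^2\tau'^2+C\int_r^{s_2}\E|\varsigma_s-\Gamma_s|^2ds\le C\Lambda\epsilon^2\tau'^{1+\theta}.$$
By \eqref{eq:harnack}, we may replace $\xi^1_{s_2}$ and $\xi^2_{s_2}$ by $Y_{s_2}+F$ and $Y_{s_2}+F+G$, at a cost $C\Lambda\epsilon^2\tau'^{1+\theta}/\tau$ in $\dH^2$. Given $\Ff_r$, both $\xi_r$ and $\Gamma$ are deterministic, so Lemma \ref{lem:shift} applies. We have $\E\int_{s_1}^{s_2}|\Gamma_s|^2ds\le\epsilon^2\tau$ and $\tau'\le C\tau'^{1+\theta}/\tau$. Convexity of $\dH^2$ then gives
\begin{equation}\label{eq:scale}
\dH^2(\nu_{s_1},\nu_{s_2})\le C\epsilon^2\Big(\Lambda\frac{\tau'^{1+\theta}}\tau+\frac\tau{\tau'}\Big).
\end{equation}

\smallskip
\noindent{\it Step 3: summation.} Let $t_j=(1-2^{-j})t$ and $\omega=\theta/(2+\theta)\le1/3$. For $j\ge3$ take $\tau=2^{-j}t$ and $\tau'=2^{-j(1-\omega)}t$. Then $r\ge t/2$, $s_1=t_{j-1}$ and $s_2=t_j$. Since $(1-\omega)(1+\theta)-1=\omega$, estimate \eqref{eq:scale} becomes
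$$\dH^2(\nu_{t_{j-1}},\nu_{t_j})\le C\Lambda\epsilon^22^{-j\omega}.$$
Let $J=2+\lceil\omega^{-1}\log_2\Lambda\rceil$. As $\nu_{t_j}\to\LL(\xi_t)$ weakly, summing $\dH$ over $j>J$ gives $\dH(\nu_{t_J},\LL(\xi_t))\le C_\theta\epsilon$. Lemma \ref{lem:coupling}, with $r=0$, $r'=t_J$, $\eta=\xi_0$ and $\lambda=\LL(\xi_0)$, gives $\dH^2(\nu_{t_J},\nu_0)\le CJ\epsilon^2$. The proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:central}}\label{sec:central}
\subsubsection*{Preparation}
We use the following bounded differences estimate, proved in Section \ref{sec:app}.

\begin{lem}\label{lem:iid}
Let $F$ be a vector or $d\times d$ matrix function of $(y_2,\dots,y_N)\in(\R^d)^{N-1}$. Suppose that it changes by at most $(1+|y_j-y'_j|)/N$ when one argument $y_j$ is replaced by $y'_j$. Then, under $m_t^{\otimes(N-1)}$, we have $\E\exp(cN|F-\E F|^2)\le2$.
\end{lem}

Given $x_i$, both $f^i$ and $a^i-\bar a(t,x_i)$ are centred under $m_t^{\otimes N}$, by the definition of $\bar b$ and $\bar a$. Also $|g^i|\le C|a^i-\bar a(t,x_i)|$. So Lemma \ref{lem:iid} and Jensen's inequality give
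\begin{equation}\label{eq:expmom}
\int\exp\big(cN(\|f(t,\bx)\|^2+\|g(t,\bx)\|^2)\big)\,m_t^{\otimes N}(d\bx)\le2.
\end{equation}

\subsubsection*{Completion of the proof}
Fix an admissible $\QQ$ and put $\epsilon^2=(1+\Ent(\QQ|\PP))/N$. Expectations and laws are now under $\QQ$, unless stated otherwise.

\smallskip
\noindent{\it Step 1: the dynamics under $\QQ$.} By martingale representation, the density process of $\QQ$ is its initial value times a stochastic exponential. By Girsanov's theorem, $(B,\widetilde B)$ is then the sum of a $\QQ$-Brownian motion $(W,\widetilde W)$ and a drift $k$, with
$$\Ent(\QQ|\PP)=\Ent(\LL(X_0)|\mu_0^{\otimes N})+\frac12\E\int_0^T|k_s|^2ds.$$
Since $\Phi(a^i)$ is bounded, it follows that
$$dX^i_s=\big(\bar b(s,X^i_s)+f^i(s,X_s)+u^i_s\big)ds+\big(\bar\sigma(s,X^i_s)+g^i(s,X_s)\big)dW^i_s+\varkappa\,d\widetilde W^i_s,$$
where $\E\int_0^T\|u_s\|^2ds\le C\epsilon^2$.

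\smallskip
\noindent{\it Step 2: size of the discrepancies.} For $r\in[0,T]$, let $\bar X^r$ start from $X_r$ at time $r$, its $i$-th coordinate solving \eqref{eq:ref} driven by $(W^i,\widetilde W^i)$. Then $\LL(\bar X^0_s)=\LL(X_0)\Pi_{0,s}^{\otimes N}$, so
\begin{equation}\label{eq:ent0}
\Ent(\LL(\bar X^0_s)|m_s^{\otimes N})\le N\epsilon^2.
\end{equation}
By \eqref{eq:expmom} and the entropy inequality, $\E[\|f\|^2+\|g\|^2](s,\bar X^0_s)\le C\epsilon^2$. Since $f$ and $g$ are Lipschitz, Gr\"onwall's lemma gives $\E\|X_s-\bar X^0_s\|^2\le C\epsilon^2$. Therefore
\begin{equation}\label{eq:size}
\E\|f(s,X_s)\|^2+\E\|g(s,X_s)\|^2\le C\epsilon^2,
\end{equation}
which contains the second claim of the proposition. A further use of Gr\"onwall's lemma, with $\E\|\int_r^su\|^2\le C\epsilon^2(s-r)$, yields
\begin{equation}\label{eq:restart}
\E\|X_s-\bar X^r_s\|^2\le C\epsilon^2(s-r).
\end{equation}

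\smallskip
\noindent{\it Step 3: predictability of $g$.} Fix $r<s$ and put $\tau=s-r$. We claim that
\begin{equation}\label{eq:pred}
V:=\E\big\|g(s,X_s)-\E[g(s,X_s)|\Ff_r]\big\|^2\le
\begin{cases}CN\epsilon^2\tau&\text{always},\\ C\epsilon^2\tau^{\alpha/2}&\text{under Assumption \ref{A3}}.\end{cases}
\end{equation}
By \eqref{eq:size} we may assume $\tau\le1$. For $z\in\R^d$ and $\by\in(\R^d)^{N-1}$, put
$$\mathsf a(z,\by)=a\Big(s,z,\frac1N\Big(\delta_z+\sum_j\delta_{y_j}\Big)\Big),\qquad\mathsf g(z,\by)=\Phi(\mathsf a(z,\by))-\Phi(\bar a(s,z)).$$
For $\bx\in(\R^d)^N$, define
$$w^i(\bx)=\E|\mathsf g(Z,\boldsymbol Y)-\mathsf g(Z',\boldsymbol Y)|^2,$$
where $Z,Z'\sim\Pi_{r,s}(x_i,\cdot)$ and $Y_j\sim\Pi_{r,s}(x_j,\cdot)$ for $j\ne i$, all independent.

Let $r_0\le r$. By \eqref{eq:restart}, replacing $X_s$ by $\bar X^{r_0}_s$ in $V$ costs $C\epsilon^2(s-r_0)$. Given $\Ff_r$, the coordinates of $\bar X^{r_0}_s$ are independent, with variances at most $C\tau$. Also $g^i$ is $C/N$-Lipschitz in each $x_j$, $j\ne i$. The Efron-Stein inequality thus gives
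\begin{equation}\label{eq:ES}
V\le C\epsilon^2(s-r_0)+\frac{C\tau}N+\frac CN\sum_{i=1}^N\E\,w^i(\bar X^{r_0}_r).
\end{equation}
Since $\mathsf g$ is Lipschitz in $z$, we have $w^i\le C\tau$. With $r_0=r$ and $N\epsilon^2\ge1$, this proves the first bound in \eqref{eq:pred}.

Now work under Assumption \ref{A3}, and let $D(z,z')=|z-z'|^\alpha+|z-z'|$. We split $\mathsf a(z,\by)-\mathsf a(z',\by)$ into the change of the space argument and the change of the atom $\delta_z$. Assumption \ref{A3} applies to the first part, and the second is bounded by $L|z-z'|/N$. So this difference changes by at most $CD(z,z')(1+|y_j-y'_j|)/N$ when $y_j$ is replaced by $y'_j$. Its mean under $m_s^{\otimes(N-1)}$ is $\bar a(s,z)-\bar a(s,z')$. Apply \eqref{eq:second} to $\Phi$, with $(z_1,\dots,z_4)=(\mathsf a(z,\by),\bar a(s,z),\mathsf a(z',\by),\bar a(s,z'))$, and then Lemma \ref{lem:iid} to both resulting terms. We find that $U=|\mathsf g(z,\by)-\mathsf g(z',\by)|/D(z,z')$ satisfies
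$$\int\exp\big(cNU(z,z',\by)^2\big)\,m_s^{\otimes(N-1)}(d\by)\le2\qquad\text{for all }z\ne z'.$$
Evaluate $D$ and $U$ at $(Z,Z',\boldsymbol Y)$. Then $w^i(\bx)=\E[D^2U^2]$, and $\E[D^2]\le C\tau^\alpha$ by \eqref{eq:std}. Jensen's inequality for the weight $D^2/\E[D^2]$ gives, for a small $c'>0$,
$$\exp\big(c'N\tau^{-\alpha}w^i(\bx)\big)\le\E\big[D^2e^{cNU^2}\big]/\E[D^2].$$
When the $x_j$, $j\ne i$, are drawn independently from $m_r$, the $Y_j$ are independent with law $m_s$. Hence
\begin{equation}\label{eq:wexp}
\int\exp\big(c'N\tau^{-\alpha}w^i\big)\,dm_r^{\otimes N}\le2.
\end{equation}

Choose $r_0=\max(r-\tau^{\alpha/2},0)$. Then
$$\Ent\big(\LL(\bar X^{r_0}_r)\,\big|\,m_r^{\otimes N}\big)\le CN\epsilon^2\tau^{-\alpha/2}.$$
If $r_0=0$, this follows from \eqref{eq:ent0}. Otherwise apply Lemma \ref{lem:coupling} on $(\R^d)^N$ between the times $r_0$ and $r$, without perturbation, to $\xi=X_{r_0}$, $\eta=\bar X^0_{r_0}$ and $\lambda=m_{r_0}^{\otimes N}$, and use \eqref{eq:ent0} and \eqref{eq:restart}. By \eqref{eq:wexp} and the entropy inequality, $\E w^i(\bar X^{r_0}_r)\le C\epsilon^2\tau^{\alpha/2}$. Since $s-r_0\le2\tau^{\alpha/2}$, estimate \eqref{eq:ES} gives the second bound in \eqref{eq:pred}.

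\smallskip
\noindent{\it Step 4: conclusion.} Let $I$ be uniform on $\{1,\dots,N\}$ and independent of everything else, and add it to $\Ff_0$. Then $\xi=X^I$ has marginals $q_t=\E_\QQ\mu^N_t$. By Step 1, \eqref{eq:size} and \eqref{eq:pred}, it satisfies the hypotheses of Proposition \ref{prop:stab} with $v=f^I+u^I$, $\varsigma=g^I$ and $C\epsilon$ for $\epsilon$. We can take $(\Lambda,\theta)=(N,1)$ in general, and $(\Lambda,\theta)=(1,\alpha/2)$ under Assumption \ref{A3}. Thus $\dH^2(q_t,q_0\Pi_{0,t})\le C\epsilon^2N/n$. Finally, by convexity and superadditivity of entropy,
$$\dH^2(q_0\Pi_{0,t},m_t)\le\Ent(q_0|\mu_0)\le N^{-1}\Ent(\LL(X_0)|\mu_0^{\otimes N})\le\epsilon^2.$$
The triangle inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
In both examples $T=1$ and $\rho=\delta_1$.

\subsubsection*{Proof of (i)}
Let $b=0$ and let $\mu_0$ be uniform on $[-\pi,\pi]$. For $j\ge1$, let $I_j=[1-4^{1-j},1-4^{-j})$ and let $\chi_j$ be the projection of $\R$ onto $[-2^{-j},2^{-j}]$. Put $a(1,\cdot,\cdot)=1$ and
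$$a(t,x,\mu)=1+\cos(2^jx)\,\chi_j\Big(\int y\,\mu(dy)\Big),\qquad t\in I_j.$$
Then $\frac12\le a\le\frac32$, and $a$ is $1$-Lipschitz in $x$ and in $\mu$. Take $\sigma=\sqrt a$.

The empirical mean $M_t=N^{-1}\sum_iX^i_t$ is a martingale with $\|M_t\|_{L^4}\le CN^{-1/2}$. Since $|\sigma-1|\le|M_t|$, we also have $\|X^i_t-X^i_0-B^i_t\|_{L^4}\le CN^{-1/2}$. The variables $X^i_0+B^i_t$ are independent and uniform modulo $2\pi$. So every $2\pi$-periodic $\psi$ with average $\bar\psi$ satisfies
\begin{equation}\label{eq:per}
\|\langle\psi,\mu^N_t\rangle-\bar\psi\|_{L^4}\le C(|\psi|_\infty+|\psi'|_\infty)N^{-1/2}.
\end{equation}

Let $J$ be the largest integer with $8^J\le\sqrt N$. Put
$$u_t(x)=\sum_{l=1}^Je^{-4^l(1-t)/2}\cos(2^lx),\qquad\phi=u_1.$$
As $\partial_tu+\frac12u''=0$, It\^o's formula gives
$$\langle\phi,\mu^N_1\rangle=\langle u_0,\mu^N_0\rangle+\frac1N\sum_i\int_0^1u'_t(X^i_t)\,\sigma\,dB^i_t+\frac12\sum_j\int_{I_j}\chi_j(M_t)\langle\cos(2^j\cdot)u''_t,\mu^N_t\rangle\,dt.$$
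The first two terms have $L^2$ norm at most $C\sqrt{J/N}$; for the second, apply \eqref{eq:per} to $(u'_t)^2$. In the last sum, each of the following operations makes an error $O(N^{-1/2})$ in $L^2$.
\begin{itemize}
\item Drop the terms $j>J$. Their intervals have total length $4^{-J}$, and $|u''|\le C4^J$.
\item For $j\le J$, replace the bracket by the average $-\frac124^je^{-4^j(1-t)/2}$. By \eqref{eq:per}, the error is at most $C8^J/N$.
\item Replace $\chi_j(M_t)$ by $M_t$, using $|\chi_j(M_t)-M_t|\le2^jM_t^2$.
\end{itemize}
The integral $\int_{I_j}4^je^{-4^j(1-t)/2}dt=c_0$ does not depend on $j$. Therefore
$$\Big\|\E[\langle\phi,\mu^N_1\rangle\,|\,X_0]+\frac{c_0}4JM_0\Big\|_{L^2}\le C\sqrt{J/N},$$
and $\mathrm{Var}\langle\phi,\mu^N_1\rangle\ge cJ^2/N$ for large $N$.

On the other hand, $|\phi|_\infty=J$, and $\langle\phi^2,p_1\rangle\le CJ$ by \eqref{eq:per}. Integrating \eqref{eq:main} for $\pm\phi$ bounds the same variance by $O(J/n+J^2/n^2)$. Hence $n=O(N/J)$, and $J$ is of order $\log N$.

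\subsubsection*{Proof of (ii)}
Let $\mathcal N_t$ be the centred Gaussian law with covariance $(1+t)\Id$, and $e_1$ the first basis vector. Take $\mu_0=\mathcal N_0$, $\sigma=\Id$ and $b(t,x,\mu)=\WW(\mu,\mathcal N_t)e_1$. Then $\mu_t=\mathcal N_t$, and $X^i_t=X^i_0+B^i_t+Z_te_1$ with $\dot Z_t=\WW(\mu^N_t,\mathcal N_t)$.

Let $w_t$ be the $\WW$ distance from $\mathcal N_t$ to the empirical measure of the $X^i_0+B^i_t$. Then $|\dot Z_t-w_t|\le Z_t$. This gives $\E Z_1^2\le C$ and $Z_1\ge e^{-1}\int_0^1w_t\,dt$. For the uniform law $\lambda$ on $[0,1]^2$, the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} gives $\E\WW(\mathsf e_N(\lambda),\lambda)\ge c\sqrt{\log N/N}$. As $d\ge2$, this law is a $1$-Lipschitz image of $\mathcal N_t$. Hence $\E Z_1\ge c\sqrt{\log N/N}$.

Let $\phi$ be the first coordinate, clipped at $\pm\sqrt N$. Then $\E\langle\phi,\mu^N_1-\mu_1\rangle\ge\E Z_1-CN^{-1/2}$. But integrating \eqref{eq:DH} would bound the left-hand side by $O(N^{-1/2})$, a contradiction. \qed

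\section{Proof of the nonparametric estimation results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:oracle}}
\subsubsection*{Preliminaries}
We use the following case of \cite[Theorem 1.2]{MPZ}. Consider a diffusion with coefficients Lipschitz in space, drift bounded at the origin, and bounded, uniformly elliptic diffusion matrix. Let $\Theta_{t,s}$ be the flow of its drift. Its transition density $k$ satisfies
\begin{equation}\label{eq:MPZ}
|\nabla^j_yk(s,y;t,x)|\le C(t-s)^{-(d+j)/2}\exp\Big(-c\frac{|\Theta_{t,s}(y)-x|^2}{t-s}\Big),\qquad j=0,1,2,
\end{equation}
and $k$ has a lower bound of the same form as for $j=0$. Consequently $m_t$ and $\mu_t$ have densities bounded by $C$ for $t\ge t_0/4$, and $\mu_{t_0}(x_0)\ge\kappa_4$ for some $\kappa_4>0$.

\begin{lem}\label{lem:local}
For large $N$, all $t\in[t_0/2,T]$ and all Lipschitz $\psi$ supported in $\{|x-x_0|\le1\}$,
$$|\langle\psi,\mu_t-m_t\rangle|\le C\Delta_N\big(\ell_N|\psi|_{L^1}+N^{-2}|\psi|_{\rm Lip}\big).$$
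\end{lem}

\begin{proof}
Let $u_s=\Pi_{s,t}\psi$ and $t'=t-N^{-4}$. We apply It\^o's formula along \eqref{eq:mv}; it is justified by mollifying $\bar b$ and $\bar a$, which preserves \eqref{eq:MPZ}. With $b$ and $a$ evaluated at $\mu_s$, it gives
$$\langle u_{t'},\mu_{t'}\rangle-\langle\psi,m_t\rangle=\int_0^{t'}\big\langle(b-\bar b)^\top\nabla u_s+\tfrac12\mathrm{Tr}((a-\bar a)\nabla^2u_s),\mu_s\big\rangle\,ds.$$
For $x$ in the support of $\psi$, we have $1+|y|\le C(1+|\Theta_{t,s}(y)-x|)$. So \eqref{eq:MPZ} implies
$$\int(1+|y|)\,|\nabla^ju_s(y)|\,\mu_s(dy)\le C(t-s)^{-j/2}|\psi|_{L^1},\qquad j=1,2.$$
Indeed, for $s\le t/2$ the weighted kernel is bounded. For $s\ge t/2$, the density $\mu_s$ is bounded and $\Theta_{t,s}$ is bi-Lipschitz. By \eqref{eq:coef}, the time integral is at most $C\Delta_N\ell_N|\psi|_{L^1}$. The logarithm comes only from the term in $a-\bar a$, which vanishes if $a$ is free of $\mu$.

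Finally, couple \eqref{eq:mv} and \eqref{eq:ref} on $[t',t]$, with the same starting point and noises. By \eqref{eq:coef}, $|\langle\psi,\mu_t\rangle-\langle u_{t'},\mu_{t'}\rangle|\le C|\psi|_{\rm Lip}\Delta_N\sqrt{t-t'}$.
\end{proof}

\subsubsection*{Completion of the proof}
\noindent{\it Step 1.} We show that, for each bandwidth, outside an event of probability $CN^{-8}$,
\begin{equation}\label{eq:good}
|\widehat\theta_h-\theta_h|\le C\ell_N\Delta_N+C\Big(\frac{\log N}{n\,\vol(h)}\Big)^{1/2}.
\end{equation}
For $\widehat\mu_h$, apply \eqref{eq:flow} with $\lambda=m$, $\rho=\delta_{t_0}$ and $\phi=\pm K_h(x_0-\cdot)$. Both $\mathsf v_m(\phi)$ and $|\phi|_\infty$ are at most $Ch^{-d}$, and $nh^d\ge\log N$. Then apply Lemma \ref{lem:local}, noting that $|\phi|_{\rm Lip}\le CN^2$.

For $\widehat\pi_{\bh}$, let $\phi(t,x)=H_{h_1}(t_0-t)K_{h_2}(x_0-x)$ and write
$$\widehat\pi_{\bh}=\int_0^T\langle\phi\bar b,m_t\rangle\,dt+I+II+III,$$
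where
$$I=\int_0^T\langle\phi\bar b,\mu^N_t-m_t\rangle\,dt,\qquad II=\frac1N\sum_i\int_0^T\phi(t,X^i_t)f^i(t,X_t)\,dt,$$
and $III$ is the martingale part. The deterministic term is within $C\ell_N\Delta_N$ of $\theta_{\bh}$, by \eqref{eq:coef} and Lemma \ref{lem:local} applied to the components of $K_{h_2}(x_0-\cdot)b(t,\cdot,\mu_t)$. Outside an event of probability $CN^{-8}$, we have
$$|I|^2\le\frac{C\log N}{n\,\vol(\bh)},\qquad\int_0^T\langle\phi^2,\mu^N_t\rangle\,dt\le\frac C{\vol(\bh)},\qquad\int_0^T\|f(t,X_t)\|^2dt\le\frac{C\log N}N.$$
The first two bounds follow from \eqref{eq:flow}, with $\lambda=m$ and $\rho$ uniform, applied to $\pm\phi\bar b^k$ and to $\phi^2$. For the third, apply the second claim of Proposition \ref{prop:central} to \eqref{eq:tilt}, with $A=\{\int\|f\|^2dt\ge x\}$. This gives $x\le C(1-\log\PP(A))/N$.

By the Cauchy-Schwarz inequality, the last two bounds give $|II|^2\le C\log N/(N\vol(\bh))$. The second one bounds the bracket of $III$ by $C/(N\vol(\bh))$, and the exponential martingale inequality then controls $III$ in the same way as $II$. This proves \eqref{eq:good}.

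\smallskip
\noindent{\it Step 2.} Let $\mathcal B'_h=\mathcal B_h+C\ell_N\Delta_N$. If $\varpi$ is large, then outside an event of probability $CN^{-7}$ we have $|\widehat\theta_h-\theta|\le\mathcal B'_h+\frac12\mathsf V_h^{1/2}$ for all $h$. This implies $\mathsf A_h\le8\mathcal B_h'^2$. By the definition of $\widehat h$, for every $h$,
$$|\widehat\theta_{\widehat h}-\widehat\theta_h|^2\le\mathsf A_h+\mathsf V_h+\mathsf A_{\widehat h}+\mathsf V_{\widehat h}\le2(\mathsf A_h+\mathsf V_h).$$
So $|\widehat\theta_{\widehat h}-\theta|^2\lesssim\mathcal B_h'^2+\mathsf V_h$ outside the exceptional event. Each kernel is bounded by $CN$, whence $\E\max_h|\widehat\theta_h|^4\le CN^5$. The exceptional event thus contributes at most $CN^{-1}\lesssim\mathsf V_h$ to the risk. This gives the oracle bounds for $\widehat\mu_{\rm GL}$ and $\widehat\pi_{\rm GL}$. Finally, since $\varpi'\le\mu_{t_0}(x_0)$,
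$$\varpi'\,|\widehat b_{\rm GL}-b(t_0,x_0,\mu_{t_0})|\le|\widehat\pi_{\rm GL}-\pi(t_0,x_0)|+C|\widehat\mu_{\rm GL}-\mu_{t_0}(x_0)|,$$
and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}
\subsubsection*{Proof of the lower bound}
We build two models with the same particle system and different limits. Let $D(\mu)$ be the $\WW$ distance from $\mu$ to the set of empirical measures of $N$ points. The map $D$ is $1$-Lipschitz and translation invariant, and it scales linearly under dilations.

Let $D_N$ be its value at the standard Gaussian law. Clearly $D_N\to0$. For small $c$, any $N$ balls of radius $cN^{-1/d}$ carry Gaussian mass at most $1/2$. Hence $D_N\ge\frac c2N^{-1/d}$. (This is the classical quantization bound; see \cite{Vu} for a related use with nonlinear Markov chains.)

Take $a=\Id$, $\mu_0=\mathcal N(x_0-e_1,\Id)$, and the two drifts $b=0$ and $b=D(\mu)e_1$. Since $D(\mu^N_t)=0$, the observations have the same law in both models. The limit in the first model is $\mathcal N(x_0-e_1,(1+t)\Id)$. In the second,
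$$\mu_t=\mathcal N\big(x_0+(z_t-1)e_1,(1+t)\Id\big),\qquad b(t,x,\mu_t)=\dot z_te_1,\qquad z_t=D_N\int_0^t\sqrt{1+s}\,ds.$$
Both models belong to $\mathcal D^\beta$ when $L$ is large, uniformly in $N$. Their values of $\mu_{t_0}(x_0)$ differ by at least $cD_N$, and so do their values of $b(t_0,x_0,\mu_{t_0})$. Every estimator has risk at least half this difference in one of the two models.

\subsubsection*{Proof of the upper bound}
Taylor's formula gives $\mathcal B_h\lesssim2^{-j\beta}$ for the $j$-th bandwidth of either grid. Apply Theorem \ref{thm:oracle}, with $2^{-j}$ of order $(n^{-1}\log N)^{1/(2\beta+d)}$ in $\mathcal R_1$ and of order $(n^{-1}\log N)^{1/(2\beta+d+1)}$ in $\mathcal R_2$. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:bias}}
We have $\Delta_N\le N^{-1}+2L\sup_t\E\WW(\mathsf e_N(\mu_t),\mu_t)$. The moments of $\mu_t$ are bounded by \eqref{eq:std}, so \cite[Theorem 1]{FG} bounds this expectation by the rates in (i).

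For (ii) we use an exchange argument, as in \cite{CST,JT}. Let $Y_1,\dots,Y_N,Y'_1$ be independent with law $\mu_t$. Put $\nu_\vartheta=(1-\vartheta)\mu_t+\vartheta N^{-1}\sum_j\delta_{Y_j}$, and define $\nu'_\vartheta$ in the same way with $Y'_1$ in place of $Y_1$. By symmetry, and then by exchanging $Y_1$ and $Y_1'$,
\begin{align*}
\E F(\nu_1)-F(\mu_t)&=\int_0^1\E\big[\delta_\mu F(Y_1,\nu_\vartheta)-\delta_\mu F(Y'_1,\nu_\vartheta)\big]d\vartheta\\
&=\int_0^1\E\big[\delta_\mu F(Y_1,\nu_\vartheta)-\delta_\mu F(Y_1,\nu'_\vartheta)\big]d\vartheta.
\end{align*}
It remains to note that $\WW(\nu_\vartheta,\nu'_\vartheta)\le|Y_1-Y'_1|/N$. \qed

\subsection{Proof of Lemma \ref{lem:iid}}
By H\"older's inequality it suffices to treat a real-valued $F$. Write $F-\E F=\sum_jD_j$, where the $D_j$ are the increments of the Doob martingale in the independent variables $Y_j$. Each $D_j$ is conditionally centred, and $|D_j|\le C(1+|Y_j|)/N$. By \eqref{eq:std}, $Y_j$ is sub-Gaussian, so $\E[e^{zD_j}|Y_2,\dots,Y_{j-1}]\le e^{Cz^2/N^2}$ for all real $z$. Hence $\E e^{z(F-\E F)}\le e^{Cz^2/N}$, which implies the claim. \qed

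\end{document}
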